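\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bbR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\calD}{\mathcal D}
\newcommand{\calM}{\mathcal M}
\newcommand{\xs}{x^\star}
\newcommand{\Ps}{\Phi^\star}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\Argmin}{Argmin}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The Optimal Step-Size Range of SAGA:\\ Convergence, Identification and Local Rates}
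\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
SAGA minimises the sum of a non-smooth convex function and an average of $m$ convex functions with $L$-Lipschitz gradients. Poon, Liang and Sch\"onlieb showed that with step-size $\gamma=1/(3L)$ its iterates converge, identify the active manifold and then converge linearly. The widest range of convergence known so far is $\gamma<1/(2L)$. In this paper, we determine the optimal range: SAGA converges almost surely on every problem of this class if and only if $\gamma L\le(\sqrt5-1)/2$. For each fixed $m$, we also find the exact threshold $\theta_m$ of mean-square stability, which is the positive root of $\theta+(1-\frac1m)\theta^2=\frac{2m}{2m-1}$. Almost sure convergence, finite identification and local linear convergence hold throughout $\gamma L<\theta_m$. For Prox-SVRG with last-iterate snapshots and epoch length $P$, we obtain the same three properties for step-sizes of order $1/(L\log P)$, in place of $1/(LP)$.
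\end{abstract}

\section{Introduction}

\subsection{Non-smooth optimisation}

Regularised regression and classification lead to problems of the form
\begin{equation}\tag{$\mathcal P$}\label{P}
\min_{x\in\bbR^n}\ \Phi(x):=R(x)+F(x),\qquad F(x):=\frac1m\sum_{i=1}^m f_i(x),
\end{equation}
where $m\ge2$ and $R$ promotes a structure such as sparsity or low rank. The following assumptions are in force throughout.
\begin{itemize}
\item[\textbf{(A.1)}] $R:\bbR^n\to\bbR\cup\{+\infty\}$ is proper, convex and lower semi-continuous.
\item[\textbf{(A.2)}] Each $f_i$ is convex and differentiable, and $\nabla f_i$ is $L$-Lipschitz.
\item[\textbf{(A.3)}] $\Argmin\Phi\ne\emptyset$. We write $\Ps:=\min\Phi$.
\end{itemize}

\subsection{Proximal variance reduced stochastic gradient methods}

The methods we study start from a point $x_0$ with $R(x_0)<\infty$ and iterate
\begin{equation}\label{fb}
x_{k+1}=\prox_{\gamma R}(x_k-\gamma v_k),\qquad v_k=\nabla F(x_k)+\varepsilon_k .
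\end{equation}
The estimate $v_k$ is unbiased. It uses one index $i_k$, drawn uniformly from $\{1,\dots,m\}$ and independently of the past.

\paragraph{SAGA algorithm \cite{saga}.} A table of gradients is initialised by $g_{0,i}=\nabla f_i(\phi_i)$ at arbitrary points $\phi_i$, the standard choice being $\phi_i=x_0$. Then
\[
v_k=\nabla f_{i_k}(x_k)-g_{k,i_k}+\frac1m\sum_{i=1}^m g_{k,i},\qquad
g_{k+1,i}=\begin{cases}\nabla f_i(x_k)& i=i_k,\\ g_{k,i}& i\ne i_k.\end{cases}
\]

\paragraph{Prox-SVRG algorithm \cite{svrg,xz}.} Given an epoch length $P$, we take the last iterate $\tilde x_\ell:=x_{\ell P}$ as snapshot (``Option I''), and
\[
v_k=\nabla f_{i_k}(x_k)-\nabla f_{i_k}(\tilde x_\ell)+\nabla F(\tilde x_\ell),\qquad \ell P\le k<(\ell+1)P .
\]

\subsection{Contributions}

For the deterministic Forward--Backward method, convergence holds in the range $\gamma L<2$, and this range cannot be enlarged. We find its counterpart for SAGA. Let $\theta_m$ be the positive root of
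\begin{equation}\label{theta}
\Big(2-\frac1m\Big)\,\theta\,\Big(1+\Big(1-\frac1m\Big)\theta\Big)=2 .
\end{equation}
Thus $\theta_1=2$, $\theta_2\approx0.915$, $\theta_3\approx0.787$, $\theta_{10}\approx0.660$, and $\theta_m$ decreases strictly to
\[
\theta_\infty:=\frac{\sqrt5-1}{2}\approx0.618 .
\]

\paragraph{Convergence of the sequence.} Under convexity alone, the iterates of SAGA converge almost surely whenever $\gamma L<\theta_m$ (Theorem~\ref{thm:saga}). Those of Prox-SVRG converge whenever $12\gamma LH_P<1$, where $H_P:=\sum_{p=1}^P1/p$ (Theorem~\ref{thm:svrg}).

\paragraph{Optimality of the range.} For every $m$, mean-square convergence of SAGA fails on a quadratic problem as soon as $\gamma L\ge\theta_m$. For every $\gamma L>\theta_\infty$, there is a strongly convex problem on which SAGA diverges with probability one (Theorem~\ref{thm:sharp}).

\paragraph{Identification and local linear convergence.} Both properties hold on the whole of these ranges (Theorems~\ref{thm:ident} and~\ref{thm:local}).

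\subsubsection{Relation to previous work}

Our starting point is the work of Poon, Liang and Sch\"onlieb \cite{pls}. They obtained convergence, identification and local linear rates for SAGA with $\gamma=1/(3L)$, the step-size of \cite{saga}, and for Prox-SVRG with $\gamma\le1/(4L(P+2))$. We use their route from convergence to identification.

For SAGA, the range $\gamma<1/(2L)$ appears in Davis \cite{davis}, in Morin and Giselsson \cite{mg1}, and recently in Lei, Wang and Yuan \cite{lwy}. For strongly convex composite problems, the step-size bound of \cite{mg2} tends to $1/(2L)$ as the condition number grows. We know of no earlier result that passes $1/(2L)$ on the class \eqref{P}, even for $R=0$. For SVRG with last-iterate snapshots, the step-size in \cite{davis} is also of order $1/(LP)$, while \cite{tan,hwl} require strong convexity and a step-size that shrinks with the condition number.

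Several ingredients of our proofs have precedents. Shifting the iterate by the sum of the table entries is a device from the analysis of SAG \cite{sag}; see also \cite{mg1}. Averaging sub-gradient inequalities over the past with geometric weights is an instance of the multipliers of Zames and Falb \cite{zf}, used for optimisation algorithms in \cite{lrp}. Static quadratic constraints were applied to SAGA in \cite{hsr}. Our treatment of Prox-SVRG rests on the last-iterate argument of Shamir and Zhang \cite{sz}.

\subsection{Mathematical background}

We write $\E_k$ for the expectation conditional on $i_0,\dots,i_{k-1}$, $h^*$ for the convex conjugate of $h$, $\iota_S$ for the indicator function of a set $S$, and $\ri S$ for its relative interior. Norms without a subscript are Euclidean. At any fixed time the iterates take finitely many values, so no question of integrability arises.

\paragraph{Paper organisation.} Section~\ref{sec:global} presents the global results. Identification is treated in Section~\ref{sec:ident} and local rates in Section~\ref{sec:local}. The longer proofs are in Appendix~\ref{app}.

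\section{Global convergence of SAGA/Prox-SVRG}\label{sec:global}

We begin with SAGA. The theorems of this section are proved in Appendix~\ref{app:global}.

\begin{theorem}[Convergence of SAGA]\label{thm:saga}
Suppose that (A.1)--(A.3) hold and that SAGA is applied with $0<\gamma L<\theta_m$. Then
\begin{equation}\label{sum}
\sum_{k\ge0}\E[\Phi(x_k)-\Ps]<\infty .
\end{equation}
Moreover, almost surely $\Phi(x_k)\to\Ps$, $\varepsilon_k\to0$, and $x_k$ converges to a (random) point $x_\infty\in\Argmin\Phi$.
\end{theorem}

By convexity, \eqref{sum} also gives $\E[\Phi(\frac1k\sum_{j=1}^kx_j)-\Ps]=O(1/k)$.

\begin{remark}
The constant $1/2$ arises if one bounds the squared difference between a fresh and a stored gradient by twice the sum of their squared distances to $\nabla f_i(\xs)$. This is tight only if $\nabla f_i(x_k)-\nabla f_i(\xs)$ reverses between consecutive visits to $i$. Our Lyapunov function limits such reversals by comparing the iterate and the gradients with their own running averages.
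\end{remark}

\begin{theorem}[Optimality of the range]\label{thm:sharp}
Let $n=m$ and $f_i(x)=\frac L2\ip{e_i}{x}^2$, where $(e_i)$ is the canonical basis. Apply SAGA with the standard initial table.
\begin{enumerate}
\item[(i)] Let $m\ge2$, $R=0$ and $x_0\ne0$. If $\gamma L\ge\theta_m$, then $\liminf_k\E\nm{x_k}^2>0$. If $\gamma L>\theta_m$, then $\E\nm{x_k}^2$ grows exponentially.
\item[(ii)] Let $\gamma L>\theta_\infty$. There exist $m$ and a subspace $T\ne\{0\}$ of $\bbR^m$ such that, for $R=\iota_T$ and every $x_0\in T\setminus\{0\}$,
\[
\limsup_{k\to\infty}\nm{x_k}^{1/k}>1\quad\text{almost surely.}
\]
\end{enumerate}
\end{theorem}

Since $\theta_m>\theta_\infty$ for all $m$, the two theorems give the following characterisation.

\begin{corollary}
Let $\gamma,L>0$. SAGA converges almost surely to a minimiser for every problem satisfying (A.1)--(A.3) and every initialisation if and only if $\gamma\le\dfrac{\sqrt5-1}{2L}$.
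\end{corollary}

For Prox-SVRG, the dependence of the step-size on the epoch length becomes logarithmic.

\begin{theorem}[Convergence of Prox-SVRG]\label{thm:svrg}
Suppose that (A.1)--(A.3) hold and that Prox-SVRG is applied with $0<\gamma<1/(12LH_P)$. Then all the conclusions of Theorem~\ref{thm:saga} hold.
\end{theorem}

This range contains that of \cite{pls} for every $P\ge5$.

\section{Finite manifold identification of SAGA/Prox-SVRG}\label{sec:ident}

We recall the notion of partial smoothness, due to Lewis \cite{lewis}.

\begin{definition}
$R$ is \emph{partly smooth} at $x$ relative to a set $\calM\ni x$ if $\partial R(x)\neq\emptyset$ and the following hold. The set $\calM$ is a $C^2$-manifold near $x$, on which $R$ is $C^2$. Its tangent space $T_x$ at $x$ is the orthogonal complement of the subspace parallel to $\partial R(x)$. The map $\partial R$ is continuous at $x$ relative to $\calM$.
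\end{definition}

Examples include the $\ell_1$, $\ell_{1,2}$ and nuclear norms. A minimiser $\xs$ is \emph{non-degenerate} if
\begin{equation}\tag{ND}\label{ND}
-\nabla F(\xs)\in\ri\partial R(\xs).
\end{equation}

\begin{theorem}[Finite identification]\label{thm:ident}
In the setting of Theorem~\ref{thm:saga} or Theorem~\ref{thm:svrg}, the following holds almost surely. If $R$ is partly smooth at $x_\infty$ relative to $\calM$ and \eqref{ND} holds at $x_\infty$, then $x_k\in\calM$ for all large $k$.
\end{theorem}

\begin{proof}
We argue as in \cite{pls}, using \cite[Theorem 5.3]{hl}. For a convex function $G$ that is partly smooth at $\bar x$ relative to $\calM$, with $0\in\ri\partial G(\bar x)$, that theorem states: if $y_k\to\bar x$, $G(y_k)\to G(\bar x)$ and $\dist(0,\partial G(y_k))\to0$, then $y_k\in\calM$ for all large $k$.

Fix a realisation on which the conclusions of Theorem~\ref{thm:saga} hold, and let $G=R+\ip{\nabla F(x_\infty)}{\cdot}$. From $\Phi(x_k)\to\Ps$ and the continuity of $F$ we get $G(x_k)\to G(x_\infty)$. By \eqref{fb},
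\[
\dist(0,\partial G(x_{k+1}))\le\gamma^{-1}\nm{x_k-x_{k+1}}+L\nm{x_k-x_\infty}+\nm{\varepsilon_k}\to0 .\qedhere
\]
\end{proof}

\section{Local linear convergence of SAGA/Prox-SVRG}\label{sec:local}

Let $\xs$ be a non-degenerate minimiser at which $R$ is partly smooth. Suppose that $F$ is $C^2$ near $\xs$ and satisfies the restricted injectivity condition
\begin{equation}\tag{RI}\label{RI}
\ker\nabla^2F(\xs)\cap T_{\xs}=\{0\}.
\end{equation}
By \cite[Proposition 12]{lfp}, there is then $\alpha>0$ such that
\begin{equation}\tag{QG}\label{QG}
\Phi(x)-\Ps\ge\alpha\nm{x-\xs}^2
\end{equation}
near $\xs$. We use only this consequence. With $\eta:=4\gamma LH_P$ and the absolute constant $c_0>0$ of the next proposition, set
\[
\rho_{\rm SAGA}:=1-c_0\Big(1-\frac{\gamma L}{\theta_m}\Big)\min\Big\{\frac1m,\gamma\alpha\Big\},\qquad
\rho_{\rm SVRG}:=1-\frac{1-3\eta}{1-\eta}\cdot\frac{2\gamma\alpha P}{1+2\gamma\alpha P}.
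\]

\begin{proposition}\label{prop:qg}
There is an absolute constant $c_0>0$ with the following property. If \eqref{QG} holds on all of $\bbR^n$, then $\E\nm{x_k-\xs}^2=O(\rho_{\rm SAGA}^k)$ in the setting of Theorem~\ref{thm:saga}, and $\E\nm{\tilde x_\ell-\xs}^2=O(\rho_{\rm SVRG}^\ell)$ in the setting of Theorem~\ref{thm:svrg}.
\end{proposition}

The proof is in Appendix~\ref{app:local}. Together with Theorem~\ref{thm:sharp}(i), this shows that for each $m$, SAGA converges in mean square on all strongly convex problems exactly when $\gamma L<\theta_m$.

The time after which the iterates stay near $\xs$ is random, so we state the local rate pathwise.

\begin{theorem}[Local linear convergence]\label{thm:local}
Suppose that \eqref{QG} holds on a closed ball $\mathbb B$ centred at $\xs$. Then, in the settings of Theorems~\ref{thm:saga} and~\ref{thm:svrg} respectively, almost surely
\[
\limsup_{k\to\infty}\nm{x_k-\xs}^{2/k}\le\rho_{\rm SAGA},\qquad
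\limsup_{\ell\to\infty}\nm{\tilde x_\ell-\xs}^{2/\ell}\le\rho_{\rm SVRG}.
\]
\end{theorem}

\begin{proof}
By convexity $\xs$ is the only minimiser, so $x_k\to\xs$ almost surely. Fix a time $k_0$, a multiple of $P$ in the case of Prox-SVRG, and a history with $x_{k_0}\in\mathbb B$. Restart the method from this state, with the same future indices and with $R+\iota_{\mathbb B}$ in place of $R$. The new problem satisfies \eqref{QG} everywhere. By Proposition~\ref{prop:qg}, Markov's inequality and the Borel--Cantelli lemma, the restarted sequence obeys the stated bound almost surely.

If $\prox_{\gamma R}(y)\in\mathbb B$, then $\prox_{\gamma R}(y)=\prox_{\gamma(R+\iota_{\mathbb B})}(y)$. Hence the two sequences coincide on the event that $x_k\in\mathbb B$ for all $k\ge k_0$. The union of these events over $k_0$ has probability one.
\end{proof}

\begin{remark}
The problem in Theorem~\ref{thm:sharp}(ii) is partly smooth and satisfies \eqref{ND} and \eqref{RI}. These conditions therefore do not allow a constant larger than $\theta_\infty$.
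\end{remark}

\section{Conclusion}

The largest step-size for which SAGA converges on all convex composite finite sums is $(\sqrt5-1)/(2L)$, and identification and local linear convergence hold up to and including this value. Three points are not settled here. For a fixed $m$, we have shown that $\theta_m$ is exact in mean square, but the almost sure threshold for that $m$ may be larger. We do not know whether the factor $H_P$ in Theorem~\ref{thm:svrg} is necessary. Finally, $c_0$ has not been optimised, so we claim no improvement of the known rate at $\gamma=1/(3L)$.

\appendix
\section{Proofs of theorems}\label{app}

Throughout, $\delta:=1/m$, $\beta:=1-\delta$ and $\theta:=\gamma L$. We often omit the index $k$ and write $X^+$ for $X_{k+1}$. We set $\Delta X:=X^+-X$ and $\calD X:=\E_k\Delta X$. Other notation is local to each proof.

\subsection{Proofs for Section~\ref{sec:global}}\label{app:global}

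We first reduce both convergence theorems to \eqref{sum}.

\begin{lemma}\label{lem:reduce}
For either method, \eqref{sum} implies the remaining conclusions of Theorem~\ref{thm:saga}.
\end{lemma}

\begin{proof}
Fix a minimiser $\xs$. We use the standard bound \cite{xz}
\begin{equation}\label{gradbound}
\frac1m\sum_i\nm{\nabla f_i(x)-\nabla f_i(\xs)}^2\le2L(\Phi(x)-\Ps).
\end{equation}
By \eqref{sum}, the left side at $x=x_k$ has summable expectation. So does the corresponding quantity for the stored gradients. Indeed, for SAGA its expectation is a geometrically weighted average of the earlier ones and the initial value, and for Prox-SVRG each snapshot is an iterate that is used $P$ times. Hence $\sum_k\E\nm{v_k-\nabla F(\xs)}^2<\infty$. It follows that $\sum_k\E\nm{\varepsilon_k}^2<\infty$. Thus $\varepsilon_k\to0$ and $\Phi(x_k)\to\Ps$ almost surely.

Non-expansiveness of the proximity operator and monotonicity of $\nabla F$ give
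\[
\E_k\nm{x_{k+1}-\xs}^2\le\nm{x_k-\xs}^2+\gamma^2\E_k\nm{v_k-\nabla F(\xs)}^2 .
\]
By the Robbins--Siegmund theorem \cite{rs}, $\nm{x_k-\xs}$ converges almost surely. With probability one this holds for all $\xs$ in a countable dense subset of $\Argmin\Phi$, and hence for all minimisers. So $(x_k)$ is bounded. By lower semi-continuity any cluster point is a minimiser, and taking it as $\xs$ proves convergence.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:saga}}\label{app:saga}

Here $c,C>0$ denote absolute constants.

\paragraph{Normalisation.} Fix a minimiser $\xs$. Replace $x_k$ by $x_k-\xs$, and replace $f_i$ and $R$ by
\[
\gamma\big(f_i(\xs+\cdot)-f_i(\xs)-\ip{\nabla f_i(\xs)}{\cdot}\big),\qquad
\gamma\big(R(\xs+\cdot)-R(\xs)+\ip{\nabla F(\xs)}{\cdot}\big).
\]
The step-size is now $1$. The functions $f_i$ and $R$ are non-negative and vanish at $0$, each $\nabla f_i$ is $\theta$-Lipschitz, and $F+R$ is $\gamma$ times the original objective gap.

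\paragraph{Constants.} Put $t:=\theta_m>\theta$ and
\[
\omega:=\tfrac12(1+\beta)t,\qquad\lambda:=\omega^2t,\qquad\mu:=1-\tfrac12\delta\lambda,\qquad\kappa:=\tfrac14(1+\beta)(2+\beta\lambda).
\]
Equation \eqref{theta} reads $\omega(1+\beta t)=1$. Hence $\beta\omega t=1-\omega$ and $\omega t=2\omega^2+\omega-1$, from which
\begin{equation}\label{const}
\beta\lambda=\omega(1-\omega),\qquad\lambda+\mu=1+\omega^3,\qquad\mu=(1+\omega)(1-\omega^2),\qquad\kappa=\frac\omega2+\frac\mu{2t}.
\end{equation}
Also $\omega+\frac{2\beta}{1+\beta}\omega^2=1$ with $\frac23\le\frac{2\beta}{1+\beta}<1$. So $0.6<\omega<0.7$ and $\omega<t<1$.

\paragraph{Running averages.} For $m$-tuples of vectors, inner products and norms are averaged over the index: $\ip ab=\frac1m\sum_i\ip{a_i}{b_i}$. At time $k$, let $a=(\nabla f_i(x_k))_i$ and $b=(g_{k,i})_i$, with means $\bar a=\nabla F(x_k)$ and $u$. Let $r:=x-v-x^+\in\partial R(x^+)$. The table update gives $u^+=\beta u+\delta v$. Define three further sequences by
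\[
z^+=\beta z+\delta x,\quad\hat a^+=\beta\hat a+\delta a,\quad w^+=\beta w+\delta r,\qquad z_0=x_0,\quad\hat a_0=a_0,\quad w_0=-u_0 .
\]
Note that $z_{k+1}$ is known at time $k$. Set $\xi:=x-z$, $v':=v-u$ and $r':=r-w$. By induction,
\begin{equation}\label{xi}
\xi=-m(u+w),\qquad\xi^+=\xi-v'-r' .
\end{equation}
Moreover $\E_k\nm{v'}^2=\nm{a-b}^2=:\Gamma$.

The proof combines three inequalities for the $f_i$ with three for $R$. Their left sides are collected in
\[
\Sigma_F:=\lambda\ip vx+\mu\ip{v'}x+\ip v\xi,\qquad
\Sigma_R:=\lambda\ip r{x^+}+\ip{r'}{x^+}+\mu\ip r{\xi^+}.
\]

\begin{lemma}[Energy identity]\label{lem:id}
Let
\[
U:=\kappa\nm\xi^2+\tfrac\lambda2\ip z{z^+}-(1+\beta\lambda)\,m\ip uz-(\lambda+\mu)\,m\ip w{z^+}.
\]
Then $\Sigma_F+\Sigma_R=\kappa(\nm{v'}^2-\nm{r'}^2)-\Delta U$ along every trajectory.
\end{lemma}

\begin{proof}
Substituting $v=u+v'$, $r=w+r'$ and $x=z+\xi$ gives
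\begin{align*}
\Sigma_F&=\lambda\ip uz+(\lambda+\mu)\ip{v'}z+(1+\lambda)\ip u\xi+(1+\lambda+\mu)\ip{v'}\xi,\\
\Sigma_R&=\lambda\ip w{z^+}+(1+\lambda)\ip{r'}{z^+}+(\lambda+\mu)\ip w{\xi^+}+(1+\lambda+\mu)\ip{r'}{\xi^+}.
\end{align*}
Since $\Delta u=\delta v'$, $\Delta w=\delta r'$ and $\Delta z=\delta\xi$,
\[
m\Delta\ip uz=\ip{v'}z+\ip u\xi+\delta\ip{v'}\xi,\qquad
m\Delta\ip w{z^+}=\ip{r'}{z^+}+\ip w{\xi^+}+\delta\ip{r'}{\xi^+}.
\]
Comparing coefficients, we obtain
\begin{align*}
\Sigma_F&=(1+\beta\lambda)\,m\Delta\ip uz+2\kappa\ip{v'}\xi+\tfrac\lambda2\ip{u+u^+}{z^+},\\
\Sigma_R&=(\lambda+\mu)\,m\Delta\ip w{z^+}+2\kappa\ip{r'}{\xi^+}+\tfrac\lambda2\ip{w+w^+}{z^+}.
\end{align*}
Add these two lines. Expanding $\nm{\xi^++r'}^2=\nm{\xi-v'}^2$ gives
\[
2\ip{v'}\xi+2\ip{r'}{\xi^+}=\nm{v'}^2-\nm{r'}^2-\Delta\nm\xi^2 .
\]
By \eqref{xi}, $\ip{u+u^++w+w^+}{z^+}=-\delta\ip{\xi+\xi^+}{z^+}=-\Delta\ip z{z^+}$. The identity follows.
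\end{proof}

\paragraph{The Lyapunov function.} As $f_i^*$ is $1/\theta$-strongly convex, $h_i^*:=f_i^*-\frac1{2t}\nm\cdot^2$ is proper, convex and lower semi-continuous. Let $h_i$ be its conjugate. From $0\le f_i\le\frac\theta2\nm\cdot^2$ we see that $h_i^*$ and $h_i$ are non-negative and vanish at $0$. The same holds for $R^*$. Put
\[
y_i:=x-a_i/t,\qquad\hat y_i:=z-\hat a_i/t,\qquad p:=\hat a-tb,\qquad w^\circ_k:=w_k+\beta^ku_0 .
\]
Then $y_i\in\partial h_i^*(a_i)$, equivalently $a_i\in\partial h_i(y_i)$. Furthermore $\hat y^+=\beta\hat y+\delta y$ with $\hat y_0=y_0$, and $(w^\circ)^+=\beta w^\circ+\delta r$ with $w^\circ_0=0$. Write $h(y)=\frac1m\sum_ih_i(y_i)$, and similarly for $h^*$. Define
\begin{gather*}
S_F:=h(\hat y)+\mu h^*(b)+\Big(\frac\mu{2t}+\frac12\Big)\nm b^2+\frac\omega{2t}\nm p^2,\qquad S_R:=\mu R(z^+)+R^*(w^\circ),\\
V:=U+m(S_F+S_R).
\end{gather*}
All these terms are finite, by convexity.

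\begin{lemma}[Descent]\label{lem:descent}
With $\nu:=\lambda(1-\theta/t)$,
\[
\calD V\le-\nu\ip{\bar a}x-\lambda\,\E_k\ip r{x^+}+\beta^k\nm{u_0}\,\E_k\nm{x^+}.
\]
\end{lemma}

\begin{proof}
Each $b_i$ is replaced by $a_i$ with probability $\delta$. Hence $m\calD\nm b^2=\nm a^2-\nm b^2$ and $m\calD h^*(b)=h^*(a)-h^*(b)$. Also $p_i^+$ has conditional mean $\beta p_i+\delta(1-t)a_i$ and variance $\delta\beta t^2\nm{a_i-b_i}^2$, so
\[
m\calD\nm p^2=-(1+\beta)\nm p^2+2\beta(1-t)\ip ap+\delta(1-t)^2\nm a^2+\beta t^2\Gamma .
\]
We claim that
\begin{equation}\label{table}
m\calD\Big[\frac\omega{2t}\nm p^2+\frac12\nm b^2\Big]+\frac\omega2\Gamma+\frac{\omega^2}{t^2}\nm{a-p}^2=\frac{\lambda\nm a^2+\ip a{a-\hat a}}t .
\end{equation}
On the left, the terms in $\nm p^2$ cancel because $\omega/t=(1+\beta)/2$. The coefficient of $\ip ap$ is $-\omega(1+\beta t)/t=-1/t$. The coefficient of $\Gamma$ is $\omega(1+\beta t)/2=1/2$, and $\frac12(\Gamma+\nm a^2-\nm b^2)=\ip a{a-b}$. The remaining multiple of $\nm a^2$ has coefficient
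\[
\frac\omega{2t}\big(\delta(1-t)^2+1+\beta\big)=\frac\omega t-\delta\omega+\frac{\delta\omega t}2=\omega^2-1+\frac1t ,
\]
since $\delta\omega t=2(\omega^2+\omega-1)$. As $p+tb=\hat a$, this proves \eqref{table}.

The sub-gradient inequalities for $h_i^*$ at $a_i$ and for $h_i$ at $y_i$, together with the convexity of $h$, give
\begin{align*}
\ip{\bar a-u}x&=\ip{a-b}y+\tfrac1t\ip{a-b}a\ \ge\ m\calD\big[h^*(b)+\tfrac1{2t}\nm b^2\big]+\tfrac1{2t}\Gamma,\\
\ip{\bar a}\xi&=\ip a{y-\hat y}+\tfrac1t\ip a{a-\hat a}\ \ge\ m\calD h(\hat y)+\tfrac1t\ip a{a-\hat a}.
\end{align*}
Co-coercivity gives $\nm a^2\le\theta\ip{\bar a}x$. Combining these three inequalities with \eqref{table}, $\E_kv=\bar a$ and $\kappa=\frac\omega2+\frac\mu{2t}$, we obtain
\[
\E_k\Sigma_F\ge\nu\ip{\bar a}x+\kappa\Gamma+m\calD S_F .
\]
In the same way, $r\in\partial R(x^+)$ and convexity give
\[
\ip r{\xi^+}\ge R(x^+)-R(z^+)\ge m\Delta R(z^+),\qquad
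\ip{r-w^\circ}{x^+}\ge R^*(r)-R^*(w^\circ)\ge m\Delta R^*(w^\circ).
\]
Therefore $\Sigma_R\ge\lambda\ip r{x^+}+\beta^k\ip{u_0}{x^+}+m\Delta S_R$. Insert both lower bounds into Lemma~\ref{lem:id}. The terms $\kappa\Gamma$ cancel, and we drop $-\kappa\nm{r'}^2$.
\end{proof}

\begin{lemma}[Lower bound]\label{lem:lower}
$V\ge c(\nm x^2+\nm z^2)-m\beta^k\nm{u_0}\nm{z^+}$.
\end{lemma}

\begin{proof}
By \eqref{xi} and $z^+=z+\delta\xi$,
\begin{equation}\label{null}
m\ip uz+\ip u\xi+m\ip w{z^+}+\ip\xi{z^+}=0 .
\end{equation}
Adding $\omega$ times this to $U$ and using \eqref{const}, we get
\[
U=\kappa\nm\xi^2+\tfrac\lambda2\ip z{z^+}+\omega\ip\xi{z^+}+\omega\ip u\xi-(1-\omega^2)\,m\ip uz-(1-\omega+\omega^3)\,m\ip w{z^+}.
\]
Both $1-\omega^2$ and $1-\omega+\omega^3=\mu-\omega(1-\omega t)$ lie in $[0,\mu]$, and $\mu\le1$. The Fenchel--Young inequality gives
\[
\ip uz\le h(\hat y)+h^*(b)+\nm b^2+\tfrac1t\ip bp,\qquad
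\ip w{z^+}\le R(z^+)+R^*(w^\circ)+\beta^k\nm{u_0}\nm{z^+}.
\]
The function values here are absorbed by $S_F+S_R$. What remains in $b$ and $p$ is $m$ times
\[
\Big(\frac\mu{2t}-\frac12+\omega^2\Big)\nm b^2-\frac{1-\omega^2}t\ip bp+\frac\omega{2t}\nm p^2 .
\]
Its minimum over $p$ is $\frac12\omega^2\nm b^2$, because
\[
\frac\mu{2t}-\frac{(1-\omega^2)^2}{2\omega t}=\frac{(1-\omega^2)(2\omega^2+\omega-1)}{2\omega t}=\frac{1-\omega^2}2 .
\]
As $\nm u\le\nm b$, we have $\frac12m\omega^2\nm b^2+\omega\ip u\xi\ge-\frac\delta2\nm\xi^2$. Writing $z=z^+-\delta\xi$, we arrive at
\[
V+m\beta^k\nm{u_0}\nm{z^+}\ge\beta\Big(1+\frac{\omega^3}2\Big)\nm\xi^2+\omega(1-\omega)(2+\omega)\ip\xi{z^+}+\frac\lambda2\nm{z^+}^2 .
\]
The two diagonal coefficients are at least $0.1$. By $\beta\lambda=\omega(1-\omega)$, the square of the middle coefficient divided by four times their product is
\[
\frac{\omega(1-\omega)(2+\omega)^2}{2+\omega^3}\le\frac{2.7^2}{4\cdot2.2}<0.83 .
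\]
So the form is positive definite, uniformly in $m$. The lemma follows since $z=z^+-\delta\xi$ and $x=z^++\beta\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:saga}]
Let $J_0:=R(x_0)$ and $J_k:=\ip{r_{k-1}}{x_k}=R(x_k)+R^*(r_{k-1})\ge0$ for $k\ge1$. Put
\[
E_k:=\E[\ip{\bar a_k}{x_k}+J_k]\ge\E[F(x_k)+R(x_k)],\qquad W_k:=\E[V_k+\nu J_k].
\]
Since $\nu\le\lambda$, Lemma~\ref{lem:descent} gives
\begin{equation}\label{W}
W_{k+1}\le W_k-\nu E_k+\beta^k\nm{u_0}\,\E\nm{x_{k+1}}.
\end{equation}
Let $M_k:=\max_{j\le k}\E[\nm{x_j}^2+\nm{z_j}^2]$. Summing \eqref{W} and applying Lemma~\ref{lem:lower} yields
\[
cM_k\le W_0+2m\nm{u_0}\sqrt{M_k},
\]
so $M:=\sup_kM_k<\infty$. The same summation then gives $\nu\sum_kE_k\le W_0+2m\nm{u_0}\sqrt M$. This proves \eqref{sum}, and Lemma~\ref{lem:reduce} gives the rest.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:sharp}}

Write the table as $g_{k,i}=L\varphi_{k,i}e_i$, so that $\varphi_0=x_0$, and put $d:=x-\varphi$. Let $\Pi$ be the orthogonal projector onto $T$, with $T=\bbR^m$ in part (i). If the index $j$ is drawn, then
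\begin{equation}\label{lin}
x^+=x-\theta\Pi(d_je_j+\delta\varphi),\qquad\varphi^+=\varphi+d_je_j .
\end{equation}
Since $x\in T$, we have
\begin{equation}\label{mean}
\E_kx^+=(1-\delta\theta)x,\qquad\E_kd^+=\beta d-\delta\theta x .
\end{equation}

\begin{proof}[Proof of part (i)]
Fix a coordinate $i$ where $x_0$ is non-zero. The conditional variances of $x_i^+$ and $d_i^+$ are $\delta\beta\theta^2d_i^2$ and $\delta\beta(1+\theta)^2d_i^2$. Let $X,Y,D$ be the second moments of $x_i,\varphi_i,d_i$. Using \eqref{mean} and $2d_ix_i=d_i^2+x_i^2-\varphi_i^2$, we find
\begin{equation}\label{moments}
\begin{aligned}
m\Delta X&=-\theta(2-\delta\theta)X+\beta\theta^2D,\qquad m\Delta Y=X-Y,\\
m\Delta D&=\big(\beta(\theta+\theta^2)-1\big)D+\delta\theta^2X-\beta\theta(X-Y).
\end{aligned}
\end{equation}
If $\delta\theta<2$, put $Z:=(2-\delta\theta)(D+\beta\theta Y)+\delta\theta X$. Then
\[
m\Delta Z=\big[(1+\beta)\theta(1+\beta\theta)-2\big]D .
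\]
If $\delta\theta\ge2$, put $Z:=X$, so that $m\Delta Z\ge\beta\theta^2D$. In both cases $Z_0>0$ and $\Delta Z\ge\zeta D$, where $\zeta\ge0$ for $\theta\ge\theta_m$ and $\zeta>0$ for $\theta>\theta_m$.

The form $\E_k(d_i^+)^2=(\beta d_i-\delta\theta x_i)^2+\delta\beta(1+\theta)^2d_i^2$ is positive definite in $(x_i,d_i)$. Hence $D_{k+1}\ge cZ_k$ for some $c>0$. It follows that $X_{k+2}\ge\delta\beta\theta^2cZ_k$ and $Z_{k+2}\ge Z_{k+1}+\zeta cZ_k$. Both claims follow.
\end{proof}

The growth in part (i) could be due to rare events in single coordinates. For part (ii) we choose $T$ so that large coordinates are spread over many others. We use Kashin's theorem \cite{kashin} (see also \cite[Lecture 4]{ball}): there is an absolute constant $c_K>0$ such that, for every $B$, some orthogonal $B\times B$ matrix $O$ satisfies
\[
\nm y_1+\nm{Oy}_1\ge c_K\sqrt B\,\nm y\qquad\text{for all }y\in\bbR^B .
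\]

\begin{proof}[Proof of part (ii)]
Split the coordinates into $2B$ blocks of size $N$, so that $m=2BN$. The integer $N$ and an exponent $q\in(1,2)$ will depend only on $\theta$. The constants $c,C>0$ may depend on $\theta,N,q$ but not on $B$, and $B$ is taken large.

For $x\in\bbR^m$, let $\bar x\in\bbR^{2B}$ be the vector of block means, and let $\tilde x$ be $x$ with these means subtracted. Define
\[
T:=\{x:\ \bar x=(y,Oy)\text{ for some }y\in\bbR^B\}.
\]
The projector $\Pi$ leaves $\tilde x$ unchanged and acts on $\bar x$ by $\frac12\left(\begin{smallmatrix}\mathrm{Id}&O^\top\\O&\mathrm{Id}\end{smallmatrix}\right)$. Consequently, by Kashin's theorem and H\"older's inequality for the last bound,
\begin{equation}\label{Pi}
\Pi_{jj}\ge\frac12,\qquad\nm{\overline{\Pi e_j}}^2=\frac1{2N^2},\qquad\nm x_q^q\ge c\,m^{1-q/2}\nm{\bar x}^q\quad(x\in T).
\end{equation}
The state $s=(x,\varphi)$ is a Markov chain on $T\times\bbR^m$.

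\smallskip\noindent\emph{Step 1: growth within a block.}
Since $\theta^2+\theta>1$, we can fix $\sigma>0$ such that $Q(x,\varphi):=(x-\varphi)^2+\theta\varphi^2-\sigma x^2$ is positive definite on $\bbR^2$ and $\tau:=\theta^2+\theta-1-\sigma\theta^2>0$. For a block $I$, let $\Psi_I:=\sum_{i\in I}Q(\tilde x_i,\tilde\varphi_i)$.

By \eqref{lin}, the centred pair $(\tilde x,\tilde\varphi)$ on $I$ moves by $-\delta\theta(\tilde\varphi,0)$, and in addition by $d_j(-\theta\tilde e_j,\tilde e_j)$ if $j\in I$. This does not involve the other blocks. With $Q_0:=Q(-\theta,1)>0$, expanding the squares gives
\[
\lim_{\delta\to0}m\calD\Psi_I=\sum_{i\in I}\Big[\Big(\tau-\frac{Q_0}N\Big)\tilde d_i^{\,2}+2\sigma\theta\tilde x_i^2\Big]+Q_0(N-1)\bar d_I^{\,2}.
\]
Here the terms $\tau\tilde d_i^{\,2}+2\sigma\theta\tilde x_i^2$ are those of \eqref{moments} at $\delta=0$. The others arise because the quadratic contribution of the jumps is $Q_0(1-1/N)\sum_{i\in I}d_i^2$ instead of $Q_0\sum_{i\in I}\tilde d_i^{\,2}$.

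Fix $N\ge2$ with $N>Q_0/\tau$. The limit is then positive definite in $(\tilde x,\tilde\varphi,\bar d_I)$. The quantity $m\calD(\Psi_I^{q/2})$ is homogeneous of degree $q$ in these variables. It is jointly continuous in them, in $q\in[\frac32,2]$ and in $\delta$, up to $\delta=0$, because the gradient of $\Psi_I^{q/2}$ is jointly continuous. By compactness, we can fix $q<2$ such that it is bounded below by a positive constant on the unit sphere for all small $\delta$. Summing over the blocks, $\Lambda:=\sum_I\Psi_I^{q/2}$ satisfies
\begin{equation}\label{Lambda}
\calD\Lambda\ge c\,\delta\,(\Lambda+\nm d_q^q).
\end{equation}

\smallskip\noindent\emph{Step 2: spreading.}
We show that, from any state with $\nm{s_0}=1$,
\begin{equation}\label{spread}
\Prob\big(\Lambda_{2m}\ge c\,m^{1-q/2}\big)\ge c .
\end{equation}
Over $m$ steps, each coordinate of the recursion \eqref{mean} converges uniformly, as $m\to\infty$, to the system $\dot x=-\theta x$, $\dot d=-d-\theta x$ on $[0,1]$. For that system, $d\equiv0$ forces $x\equiv0$. Compactness and Jensen's inequality therefore give, from any state,
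\begin{equation}\label{obs}
\delta\sum_{k<m}\E\nm{d_k}_p^p\ge c\nm{s_0}_p^p,\qquad p\in\{q,2\}.
\end{equation}
By \eqref{lin} and \eqref{mean}, $\nm{\Delta s}\le C\nm s$, $\nm{\E_k\Delta s}\le C\delta\nm s$ and $\E_k\nm{\Delta s}^2\le C\delta\nm s^2$. So $\E_k\nm{s^+}^4\le(1+C\delta)\nm s^4$, and $\E\nm{s_k}^4\le C$ for $k\le2m$.

By \eqref{Pi}, the conditional variance of $\bar x^+$ is at least $\theta^2\delta(\frac1{2N^2}-\delta)\nm d^2$. Hence
\[
\E_k\nm{\bar x^+}^2\ge(1-\delta\theta)^2\nm{\bar x}^2+c\delta\nm d^2,
\]
and \eqref{obs} gives $\E\nm{\bar x_m}^2\ge c$. The Paley--Zygmund inequality yields $\Prob(\nm{\bar x_m}\ge c)\ge c$. Now use \eqref{Lambda}, then \eqref{obs} from time $m$, and then \eqref{Pi}:
\[
\E\Lambda_{2m}\ge c\,\delta\sum_{m\le k<2m}\E\nm{d_k}_q^q\ge c\,\E\nm{x_m}_q^q\ge c\,m^{1-q/2}.
\]
By H\"older's inequality $\Lambda\le Cm^{1-q/2}\nm s^q$, so $\E\Lambda_{2m}^2\le Cm^{2-q}$. A second application of the Paley--Zygmund inequality proves \eqref{spread}.

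\smallskip\noindent\emph{Step 3: logarithmic drift.}
Let $\Upsilon:=\Lambda+\nm s^q$. Then $\tn s:=\Upsilon^{1/q}$ is a norm, and \eqref{lin} gives
\[
\tn{\Delta s}\le C(\delta\tn s+|d_j|).
\]
We have $\varphi_j^+=x_j$ and $x_j^+=x_j-\theta\Pi_{jj}d_j-\delta\theta(\Pi\varphi)_j$, so $|d_j|\le C(\nm{s^+}+\delta\nm s)$. For large $m$ it follows that $C^{-1}\le\Upsilon^+/\Upsilon\le C$. In particular the state never vanishes.

Put $\chi:=\nm s^q/\Upsilon\in(0,1]$. Then $\E_k(\Delta\Upsilon/\Upsilon)^2\le C\delta(\delta+\chi)$. By \eqref{Lambda} and Jensen's inequality for $\nm\cdot^q$, we have $\calD\Upsilon\ge\delta(c-C\chi)\Upsilon$. On any compact subinterval of $(-1,\infty)$, $\log(1+y)\ge y-Cy^2$. Hence, for large $m$ and suitable constants $c_1,C_1>0$,
\begin{equation}\label{logdrift}
\calD\log\Upsilon\ge\delta(c_1-C_1\chi),\qquad\E_k(\Delta\log\Upsilon)^2\le C\delta .
\end{equation}

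\smallskip\noindent\emph{Step 4: conclusion.}
Let $\chi_*:=c_1/(2C_1)$. If $\chi_k\le\chi_*$, one step increases $\log\Upsilon$ by at least $c_1\delta/2$ in conditional mean.

If $\chi_k>\chi_*$, consider $Z:=\log(\Upsilon_{k+2m}/\Upsilon_k)$. By \eqref{logdrift}, $Z$ is at least $-C$ plus a centred variable of conditional variance at most $C$. So $\E_k\max\{-Z,0\}\le C$. By \eqref{spread} and homogeneity, $Z\ge\log(c\chi_*m^{1-q/2})$ with conditional probability at least $c$. Since $q<2$, we can fix $B$ so large that $\E_kZ\ge1$.

Observe the chain after $1$ or $2m$ steps, according to these two cases. Along the resulting stopping times, $\log\Upsilon$ has bounded increments whose conditional means are bounded below by a positive constant. By the strong law for martingales, $\liminf_kk^{-1}\log\nm{s_k}>0$ almost surely. Every entry of $\varphi_k$ is an entry of some $x_l$ with $l\le k$, so $\limsup_k\nm{x_k}^{1/k}>1$.
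\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:svrg}}

\begin{proof}
We use two standard estimates from \cite{xz}. For $\gamma L\le1$ and any $y$ determined by the past,
\begin{align}
\E_k\Phi(x_{k+1})-\Phi(y)&\le\frac{\nm{x_k-y}^2-\E_k\nm{x_{k+1}-y}^2}{2\gamma}+\gamma\,\E_k\nm{\varepsilon_k}^2,\label{step}\\
\E_k\nm{\varepsilon_k}^2&\le4L\big(\Phi(x_k)-\Ps+\Phi(\tilde x_\ell)-\Ps\big).\notag
\end{align}
Condition on the start of an epoch, and label its iterates $x_0,\dots,x_P$. Let $G_p:=\E\Phi(x_p)-\Ps$ and $G:=\max_{0\le p\le P}G_p$. The last term of \eqref{step} has expectation at most $\sigma:=4\gamma L(G+G_0)$.

Fix $1\le N\le P$, and let $A_j$ be the average of $G_j,\dots,G_N$. For $1\le j<N$, summing \eqref{step} with $y=x_j$ gives $\sum_{p=j+1}^N(G_p-G_j)\le(N-j)\sigma$. Equivalently, $A_{j+1}-A_j\le\sigma/(N-j+1)$. Thus $G_N=A_N\le A_1+(H_N-1)\sigma$. Bounding $A_1$ by summing \eqref{step} from $0$ to $N-1$, we get
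\[
G_N\le\Phi(y)-\Ps+\frac{\nm{x_0-y}^2-\E\nm{x_N-y}^2}{2\gamma N}+\eta(G+G_0),\qquad\eta=4\gamma LH_P<\tfrac13 .
\]
The choice $y=x_0$ gives $G\le G_0+\eta(G+G_0)$, that is, $G+G_0\le2G_0/(1-\eta)$. Now take $y=\xs$ and $N=P$. With $\Theta_\ell:=\Phi(\tilde x_\ell)-\Ps+\nm{\tilde x_\ell-\xs}^2/(2\gamma P)$, we obtain
\begin{equation}\label{epoch}
\E\Theta_{\ell+1}\le\E\Theta_\ell-\frac{1-3\eta}{1-\eta}\,\E[\Phi(\tilde x_\ell)-\Ps].
\end{equation}
So the expected gaps at the snapshots are summable. Since $G\le2G_0$ in each epoch, \eqref{sum} holds, and Lemma~\ref{lem:reduce} applies.
\end{proof}

\subsection{Proofs for Section~\ref{sec:local}}\label{app:local}

\begin{proof}[Proof of Proposition~\ref{prop:qg}]
For Prox-SVRG, \eqref{QG} gives $\Theta_\ell\le(1+\frac1{2\gamma\alpha P})(\Phi(\tilde x_\ell)-\Ps)$, and the claim follows from \eqref{epoch}.

For SAGA we use the notation of Appendix~\ref{app:saga}. The letter $C\ge1$ denotes absolute constants, and $K$ denotes constants independent of $k$. Define $\bar E_0:=0$ and $\bar E_{k+1}:=\beta\bar E_k+\delta E_k$. We first bound $W_k$ from above.

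Eliminating $\ip w{z^+}$ by \eqref{null}, and using $(\lambda+\mu)-(1+\beta\lambda)=\delta\lambda/2$, we find
\[
U=\kappa\nm\xi^2+\tfrac\lambda2\ip z{z^+}+(\lambda+\mu)\ip\xi{z^++u}+\tfrac\lambda2\ip uz\le C(\nm x^2+\nm z^2+\nm b^2).
\]
Next, each of $h(y)$, $h^*(a)$ and $\nm a^2$ is at most $\ip{\bar a}x$, and each of $R(x_k)$ and $R^*(r_{k-1})$ is at most $J_k$. By convexity, the expectation of each term of $S_F+S_R$ is bounded by geometrically weighted averages of these quantities and an initial term. This gives
\[
\E[S_F+S_R]\le C(\bar E_k+\delta E_k)+K\beta^k .
\]
By \eqref{QG}, $\E\nm{x_k}^2\le E_k/(\gamma\alpha)$, and so $\E\nm{z_k}^2\le\bar E_k/(\gamma\alpha)+K\beta^k$. Hence, with $\tau:=\max\{m,1/(\gamma\alpha)\}$,
\[
\widetilde W_k:=W_k+\tfrac\nu2m\bar E_k\le C\tau(E_k+\bar E_k)+K\beta^k .
\]
On the other hand, \eqref{W} and $\sup_k\E\nm{x_k}^2<\infty$ give
\[
\widetilde W_{k+1}\le\widetilde W_k-\tfrac\nu2(E_k+\bar E_k)+K\beta^k\le\rho\,\widetilde W_k+K\beta^k,\qquad\rho:=1-\frac\nu{2C\tau}.
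\]
Since $\rho>\beta$, we obtain $\widetilde W_k\le K\rho^k$. Lemma~\ref{lem:lower} then yields $\E\nm{x_k}^2\le K\rho^k$. Finally $\nu\ge0.2\,(1-\gamma L/\theta_m)$, so $\rho\le\rho_{\rm SAGA}$ with $c_0=0.1/C$.
\end{proof}

\end{document}
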